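# Turing patterns resolve the modules of sparse networks at the information-theoretic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many biological networks are divided into modules. Linear stability analysis and simulations suggest that Turing patterns follow this division and could be used to detect it. The linear argument needs the modular eigenvalues of the Laplacian to control the instability, whereas in sparse networks nodes of low degree create further unstable modes. Here we treat the fully nonlinear FitzHugh–Nagumo system on a stochastic block model whose mean degree diverges arbitrarily slowly. We prove that every steady state is asymptotically homogeneous within modules, and we determine its value at all but an exponentially small fraction of the nodes. For two modules and any ratio of diffusivities larger than one, there is an open set of parameters of the symmetric kinetics for which almost every initial condition leads to a pattern whose signs identify the modules with the minimax error exponent. In particular, every node is classified correctly down to the information-theoretic threshold. For more modules, a finite family of stable patterns does the same under one explicit inequality.

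## I. Introduction

Two species that react and diffuse can turn a uniform state into a structured one [1]. The same mechanism operates when the medium is a network of cells or habitats, where the eigenvectors of the graph Laplacian play the part of Fourier modes [2,3].

Siebert, Hall, Gleeson and Asllani [4] identified modularity as a structure that favours this process. A network with $M$ weakly linked modules has $M-1$ small nonzero Laplacian eigenvalues, which can be unstable even when the two diffusivities are similar. When these *modular eigenvalues* drive the instability, their simulations give patterns that are nearly constant on each module. They proposed using such patterns for community detection, with the caveat that the number of modules may be underestimated. The mechanism was later extended to cluster and chimera states [5]. Its theoretical basis is linear, so it does not determine the final state, or how many nodes end up with the wrong module.

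Rigorous nonlinear results have since been obtained from graph limits. Turing bifurcations [6,7] and stable steady states [8] of a limiting nonlocal equation persist on large random graphs. These results follow a given bifurcation or a given state. Closest to our question, Xing, Bizyaeva and Johansson [9] recovered all but a vanishing fraction of the labels of two communities from an equilibrium of a nonlinear opinion model. They work near the bifurcation, with degrees much larger than $\log N$, and their single-equilibrium guarantee excludes equal assortative modules. Related opinion dynamics have been developed into detection algorithms [10].

The best accuracy that any method can reach is known. There is a sharp threshold for recovering all the labels [11–13], and a minimax error rate below it [14]. For two modules, the threshold is reached by an eigenvector of the adjacency matrix [15], by the Fiedler vector [16], and by a nonconvex optimisation with a centred adjacency matrix [17]. At smaller degrees, spectral methods regularise the graph first [18,19].

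In this paper we show that the reaction–diffusion dynamics reaches these limits on the unmodified graph. The limits themselves are not new. What is new, to our knowledge, is that they are attained by every stable Turing pattern on two modules, with no restriction to small amplitudes, and even when non-modular modes are unstable. The proof rests on a formula for the activator at individual nodes. This formula is a rigorous, module-resolved counterpart of the mean-field description of Nakao and Mikhailov [3]. To obtain it we adapt the leave-one-out method, used for eigenvectors in [15,16,19], to a nonlinear system whose solutions need not be unique.

Section II introduces the model. Section III describes all its steady states on a modular network, and Sec. IV contains the main result, on the recovery of the modules. Three technical lemmas are proved in the Appendix.

## II. Pattern formation on a networked system

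Consider a simple undirected graph on $N$ nodes with adjacency matrix $A$, degrees $k_i$ and Laplacian $L=A-\mathrm{diag}(k_i)$. We use the FitzHugh–Nagumo kinetics in the form given in the appendix of [4]:

$$
\dot u=u-u^3-v+D_uLu,\qquad \dot v=c(u-av-b)+D_vLv. \tag{1}
$$

Powers act entrywise, and scalars stand for constant vectors or multiples of the identity. Let $d$ be a scale for the degrees, specified in Sec. III, and put

$$
D_u=\frac Dd,\qquad \rho=\frac{D_v}{D_u},\qquad \delta=\frac{\rho D}{c},\qquad K=-\frac Ld .
$$

The matrix $K$ is positive semidefinite. We assume throughout that

$$
0<a<1,\qquad ca^2>1. \tag{A1}
$$

The analysis is organised by the strictly convex function

$$
h(\lambda)=D\lambda-1+\frac1{a+\delta\lambda},\qquad \lambda\ge0 ,
$$

which has $h(0)>0$. There is one homogeneous steady state, and its activator value solves $u_*^3+h(0)u_*=b/a$. On an eigenvector of $K$ with eigenvalue $\lambda$, the Jacobian at this state has negative trace and determinant $c(a+\delta\lambda)[h(\lambda)+3u_*^2]$. The mode is therefore Turing unstable exactly when $h(\lambda)+3u_*^2<0$. If this happens for some $\lambda$, then $h$ has two zeros $0<\lambda_-<\lambda_+$ and is positive and increasing beyond $\lambda_+$. For $b=0$ the unstable band is precisely $(\lambda_-,\lambda_+)$.

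Let $Q=(a+\delta K)^{-1}$. The steady states of (1) are given by

$$
v=Q(u-b),\qquad h(K)u+u^3=b/a. \tag{2}
$$

They correspond to the critical points of

$$
E(u)=\tfrac12\langle u,h(K)u\rangle+\sum_i\Big(\tfrac14u_i^4-\tfrac ba u_i\Big).
$$

We call a steady state *weakly stable* if the Hessian $h(K)+3\,\mathrm{diag}(u_i^2)$ is positive semidefinite. The energy and the following gradient-like behaviour are known for the continuous system [20,21]. Appendix A gives the proof for graphs.

**Lemma 1.** *On any graph:*

1. *There are finitely many steady states, and their entries are bounded by a constant $R$ that depends only on $a$ and $b$.*
2. *Every trajectory converges to a steady state. For Lebesgue-almost every initial condition, the limit is weakly stable.*
3. *Every local minimiser of $E$ gives an asymptotically stable steady state.*

A statement about all weakly stable states thus applies, with probability one, to the outcome of any random initial perturbation that has a density.

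### A. The case of nearly equal diffusivities

If $\rho\le1$, then $h'\ge D(1-\rho/(ca^2))>0$. Hence $E$ is strictly convex and there are no patterns. Any larger ratio is sufficient for our purposes.

**Lemma 2.** *Let $\rho>1$ and $0<\mu<s$. The parameters $(a,b,c,D)$ satisfying (A1), $h(\mu)+3u_*^2<0$ and $\lambda_+<s$ form an open set, which contains points with $b=0$.*

To see this, take $b=0$ and $1<c<\rho$. In the variable $t=D\lambda$, the function $h$ becomes $t-1+(a+\rho t/c)^{-1}$. For $a=1$ it vanishes at $t=0$ with negative slope. For $a$ slightly below $1$ it therefore has two positive zeros $t_-<t_+$, and (A1) holds. Since $\lambda_\pm=t_\pm/D$, choosing $D$ slightly below $t_+/\mu$ gives $\lambda_-<\mu<\lambda_+<s$. All the conditions are strict inequalities, so the set is open. ∎

## III. Turing patterns on sparse modular networks

Fix $M\ge2$ and $\alpha>\beta>0$. The nodes are divided into modules $\mathcal C_1,\dots,\mathcal C_M$ of sizes $(1+o(1))N/M$, and $\sigma(i)$ denotes the module of node $i$. Edges are independent, with probability $p=\alpha Md/N$ within a module and $q=\beta Md/N$ between modules. We let

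$$
N\to\infty,\qquad d\to\infty,\qquad d=o(N),
$$

with all other parameters fixed. The growth of $d$ can be arbitrarily slow, so the graph may contain isolated nodes.

Let $x_{il}$ be the number of neighbours of $i$ in $\mathcal C_l$, divided by $d$. Write $x_i=(x_{i1},\dots,x_{iM})$ and $s_i=\sum_lx_{il}=k_i/d$. In these units the mean degree and the modular eigenvalue are

$$
m=\alpha+(M-1)\beta,\qquad \mu=M\beta<m .
$$

Our second standing assumption is

$$
h(\mu)+3u_*^2<0,\qquad \lambda_+<m. \tag{A2}
$$

Thus the modular eigenvalue is unstable and the *mean* degree lies above the band. By Lemma 2 this can be arranged for every $\rho>1$. Low degrees occur at the Poisson rate

$$
I(s)=s\log(s/m)-s+m,\qquad 0<s<m,
$$

which is decreasing and satisfies $0<I(s)<m$.

For $U\in\mathbb R^M$, let $\langle U\rangle$ be the mean of its entries, and let $\widetilde U\in\mathbb R^N$ have entries $U_{\sigma(i)}$. The network of modules has Laplacian $\bar KU=\mu(U-\langle U\rangle)$. Let $E_0(U)$ be the energy $E$ of this $M$-node network, with $\bar K$ in place of $K$. By Lemma 1(1), whose proof also covers weighted graphs, it has finitely many critical points. They solve

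$$
U_j^3+h(\mu)U_j=\frac ba-[h(0)-h(\mu)]\langle U\rangle ,\qquad j=1,\dots,M. \tag{3}
$$

Fix $r\ge1$. Appendix B defines an event $\mathcal G$ for the graph, with

$$
\mathbb P(\mathcal G^c)\le e^{-md}+N^{-r},
$$

and proves the next lemma. All statements below are for large $N$. The $o(\cdot)$ terms on $\mathcal G$ are bounded by deterministic sequences, so they are uniform over steady states. The letter $C$ denotes constants independent of $N$, and unmarked norms are Euclidean or operator norms.

**Lemma 3.** *On $\mathcal G$:*

1. *$\sum_{i,l}(x_{il}-\bar x_{il})^2=o(N)$, where $\bar x_{il}=\alpha$ for $l=\sigma(i)$ and $\bar x_{il}=\beta$ otherwise.*
2. *For $\varphi(\lambda)$ equal to $\lambda$, $(a+\delta\lambda)^{-1}$ or $h(\lambda)$, and for all $U\in\mathbb R^M$,*
$$\big\|\varphi(K)\widetilde U-\widetilde{\varphi(\bar K)U}\big\|\le o(\sqrt N)\,|U|.$$
3. *If $w\in\mathbb R^N$ sums to zero on every module, then*
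$$\langle w,h(K)w\rangle\ge h(m)\|w\|^2-o(\sqrt N)\,\|w\|_4^2.$$

The $\ell^4$ norm in the last inequality accounts for localised modes. Such modes may be unstable, but their amplitude is limited by the cubic nonlinearity. This leads to a nonlinear form of the main claim of [4].

**Theorem 1.** *On $\mathcal G$:*

*(a) For every steady state there is a critical point $U^\circ$ of $E_0$, called its class, such that*
$$\|u-\widetilde{U^\circ}\|^2+\|v-\widetilde{V^\circ}\|^2=o(N),\qquad V^\circ=(a+\delta\bar K)^{-1}(U^\circ-b).$$

*(b) The class of a weakly stable steady state is not constant.*

*(c) Every local minimiser of $E_0$ is the class of an asymptotically stable steady state.*

*Proof.* (a) Write $u=\widetilde U+w$, where $U$ is the vector of module averages. Then $w$ is orthogonal to all vectors that are constant on modules. Pairing (2) with $w$ gives

$$
\langle w,h(K)w\rangle=-\langle w,h(K)\widetilde U\rangle-\langle w,u^3-\widetilde U^3\rangle\le o(N).
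$$

Here we used Lemma 3(2), the bound $R$, and the monotonicity of the cube. Since $h(m)>0$ and $\|w\|_4^2\le C\sqrt N$, Lemma 3(3) gives $\|w\|^2=o(N)$.

Next pair (2) with the indicator of each module. By the symmetry of $h(K)$ and Lemma 3(2), we obtain $\nabla E_0(U)=o(1)$. By compactness, $U$ is within $o(1)$ of a critical point $U^\circ$. The estimate for $v=Q(u-b)$ follows from Lemma 3(2) and $\|Q\|\le1/a$.

(b) The only constant critical point is $u_*$. If it were the class, take $W\ne0$ with $\langle W\rangle=0$. The Hessian form of $E$ on $\widetilde W$ would equal $(N/M)[h(\mu)+3u_*^2+o(1)]|W|^2$, which is negative.

(c) Let $U^\circ$ be a local minimiser. As critical points are isolated, it is the unique minimiser of $E_0$ on some closed ball around it. Minimise the coercive function $E$ over all $u$ whose module averages $U$ lie in this ball. Comparison with $\widetilde{U^\circ}$ gives

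$$
E(u)\le (N/M)[E_0(U^\circ)+o(1)].
$$

Since $h\ge-1$, this implies $\|u\|_4^4\le CN$. Lemma 3(2,3) and Jensen's inequality for the quartic term now give $E(u)\ge(N/M)[E_0(U)-o(1)]$. Hence $U=U^\circ+o(1)$ lies in the interior of the ball, and $u$ is a local minimiser of $E$. Lemma 1(3) completes the proof. ∎

The same cubic appears in (3) for every $j$, so a pattern has at most three macroscopic levels. In this limit, a single pattern cannot give different levels to four or more modules. This makes the caveat of [4] precise.

A mean-square statement is too coarse for counting misclassified nodes, so we turn to individual nodes. For $x\in[0,\infty)^M$ with $s=\sum_lx_l>\lambda_+$, let $\Phi(x;U)$ be the unique real solution of

$$
\Phi^3+h(s)\Phi=\frac ba+\chi(s)\,x\cdot U-\frac{\delta^2\mu s\,\langle U\rangle}{a(a+\delta\mu)(a+\delta s)},
\qquad \chi(s)=\frac{h(s)-h(\mu)}{s-\mu}. \tag{4}
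$$

Both $h(s)$ and $\chi(s)$ are positive. For fixed $s$ and $\langle U\rangle$, the value $\Phi$ is therefore strictly increasing in $x\cdot U$.

**Theorem 2.** *Fix $s_0\in(\lambda_+,m)$ and $\eta>0$. There is a function $X$ of the graph, with*
$$\mathbb E[X\mathbf 1_{\mathcal G}]\le Ne^{-(I(s_0)-o(1))d},$$
*such that on $\mathcal G$ the following holds. In every steady state, with class $U^\circ$, all but at most $X$ nodes satisfy*
$$s_0\le s_i\le4m,\qquad |u_i-\Phi(x_i;U^\circ)|\le\eta .$$

*Proof.* Let $U,V$ be the module averages of $u,v$. Define the residual fields

$$
\xi^u=A(u-\widetilde U)/d,\qquad \xi^v=A(v-\widetilde V)/d,\qquad \xi_i=(\xi_i^u,\xi_i^v).
$$

Then $(Au)_i/d=x_i\cdot U+\xi_i^u$, and likewise for $v$. The steady-state equations at node $i$ are exactly

$$
\begin{aligned}
u_i^3+h(s_i)u_i&=D(x_i\cdot U+\xi^u_i)+\frac{b-\delta(x_i\cdot V+\xi_i^v)}{a+\delta s_i},\\
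v_i&=\frac{u_i-b+\delta(x_i\cdot V+\xi_i^v)}{a+\delta s_i}.
\end{aligned}\tag{5}
$$

For $s_i>\lambda_+$, they determine $(u_i,v_i)$ as a smooth function of $(U,V,x_i,\xi_i)$. Set $\xi_i=0$ and $(U,V)=(U^\circ,V^\circ)$, where

$$
V_l^\circ=\frac{U^\circ_l-\langle U^\circ\rangle}{a+\delta\mu}+\frac{\langle U^\circ\rangle-b}{a}.
$$

Since $\chi(s)=D-\delta/[(a+\delta s)(a+\delta\mu)]$, the first equation in (5) becomes (4). By Theorem 1, $(U,V)=(U^\circ,V^\circ)+o(1)$. The solution of (5) is Lipschitz on compact subsets of $\{s_i>\lambda_+\}$, so the theorem follows from the next lemma with a sufficiently small tolerance. ∎

**Lemma 4.** *For every $\eta>0$, the conclusion of Theorem 2 holds with $|\xi_i|\le2\eta$ in place of $|u_i-\Phi(x_i;U^\circ)|\le\eta$.*

This is the main technical step, proved in Appendix C. The difficulty is that the pattern depends on the edges at $i$, so $\xi_i$ is not a sum of independent terms. The bound must also hold for all steady states at once.

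## IV. Self-organisation and the recovery of the modules

We now read the modules from the activator alone. Errors are counted after the best relabelling of the modules. Put

$$
J=(\sqrt\alpha-\sqrt\beta)^2,\qquad J_*=\min\{J,\,I(\lambda_+)\}.
$$

**Theorem 3.** *Assume (A1) and (A2), and define $\mathrm{Err}$ in either of the following ways.*

*(a) One pattern. Let $M=2$ and $b=0$. Split the nodes by the sign of $u_i$. Let $\mathrm{Err}$ be the largest number of errors over all weakly stable steady states.*

*(b) A family of patterns. Let $M\ge2$ and let $b$ be any value allowed by (A2). Let $\mathcal U$ be the set of distinct permutations of a local minimiser of $E_0$. For each $U\in\mathcal U$, choose a steady state $u^U$ of class $U$; asymptotically stable choices exist by Theorem 1(c). Split the nodes by an optimal $M$-means clustering of the profiles $z_i=(u_i^U)_{U\in\mathcal U}$. Let $\mathrm{Err}$ be the largest number of errors over all these choices, and set $\mathrm{Err}=N$ outside $\mathcal G$.*

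*In both cases, for every $\varepsilon>0$ and all large $N$,*
$$
\mathbb E\,\mathrm{Err}\le Ne^{-(J_*-\varepsilon)d}+N^{1-r}. \tag{6}
$$

By Lemma 1, case (a) covers the pattern reached from almost every initial condition. In case (b), the family can be assembled without knowing the modules. Two states have the same class exactly when their mean-square distance is $o(1)$, and the histogram of a state determines its class up to permutation.

*Proof.* The idea is that the patterns perform a majority vote among the neighbours of each node. Say that $i\in\mathcal C_j$ has *margin* $\theta>0$ if $x_{ij}-x_{il}\ge\theta$ for all $l\ne j$. For $t=\frac12\log(\alpha/\beta)$, the Chernoff bound gives

$$
\begin{aligned}
\mathbb P(x_{ij}-x_{il}<\theta)&\le\exp\big\{d\,[t\theta+\beta(e^t-1)+\alpha(e^{-t}-1)+o(1)]\big\}\\
&=e^{-(J-t\theta-o(1))d}.
\end{aligned}\tag{7}
$$

We claim that on $\mathcal G$, if $\eta$ is small in terms of $\theta$ and $s_0$, every node with margin $\theta$ that satisfies the conclusion of Theorem 2 in each pattern used is classified correctly.

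In case (a), write $U=(y+t',\,y-t')$. Equation (3) becomes

$$
y\,[h(0)+y^2+3t'^2]=0,\qquad t'\,[h(\mu)+t'^2+3y^2]=0 .
$$

Thus $y=0$, and by Theorem 1(b) the class is $\pm\sqrt{-h(\mu)}\,(1,-1)$. Equation (4) reduces to

$$
\Phi^3+h(s)\Phi=\pm\chi(s)\sqrt{-h(\mu)}\,(x_1-x_2).
$$

So $\pm\Phi$ has the sign of $x_1-x_2$. It is bounded away from zero on the compact set where $s_0\le s\le4m$ and $|x_1-x_2|\ge\theta$. This proves the claim in case (a).

In case (b), put $\bar z_j=(U_j)_{U\in\mathcal U}$. These $M$ vectors have equal length by symmetry. They are distinct, because a local minimiser of $E_0$ is not constant by (A2). Theorem 1 gives $\sum_i|z_i-\bar z_{\sigma(i)}|^2=o(N)$, so the optimal clustering also has cost $o(N)$. Each module then contains a node whose profile is within $o(1)$ of both $\bar z_j$ and an optimal centre. After relabelling, the optimal centres are therefore $\bar z_j+o(1)$.

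Profiles are bounded, and each is assigned to a nearest centre. A node $i\in\mathcal C_j$ is thus classified correctly if $\langle z_i,\bar z_j-\bar z_l\rangle$ exceeds a positive constant for every $l\ne j$. Up to an error $C\eta$, this inner product equals

$$
\sum_{U\in\mathcal U}\Phi(x_i;U)(U_j-U_l)=\frac12\sum_{U\in\mathcal U}\big[\Phi(x_i;U)-\Phi(x_i;\tau U)\big](U_j-U_l), \tag{8}
$$

where $\tau$ exchanges entries $j$ and $l$. Now $\langle\tau U\rangle=\langle U\rangle$ and

$$
x_i\cdot U-x_i\cdot\tau U=(x_{ij}-x_{il})(U_j-U_l).
$$

By the monotonicity of $\Phi$, every term on the right of (8) is nonnegative for a node with margin $\theta$. The terms with $U_j\ne U_l$ are positive, and there is at least one. Compactness gives a uniform positive lower bound, which proves the claim in case (b).

On $\mathcal G$, it follows that $\mathrm{Err}$ is at most $M!\,X$ plus the number of nodes without margin $\theta$. The complement of $\mathcal G$ contributes at most $Ne^{-md}+N^{1-r}$ to the mean, and $m>J$. Taking $\theta$ small and $s_0$ close to $\lambda_+$, we obtain (6) from (7) and Theorem 2. ∎

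### A. Comparison with the information-theoretic limit

We use two known lower bounds.

- Over module assignments with sizes $(1+o(1))N/M$, every estimator has worst-case expected error fraction at least $\exp[-(1+o(1))N\mathcal R/M]$, provided $N\mathcal R\to\infty$ [14]. Here $\mathcal R=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)$. In our scaling, $N\mathcal R/M=(1+o(1))Jd$.
- For $d=\gamma\log N$ with $\gamma J<1$, no estimator recovers all labels with probability tending to one [11–13].

Since $r$ is arbitrary in (6), Theorem 3 and Markov's inequality give the following.

**Corollary.** *Suppose in addition that $I(\lambda_+)\ge J$. If $d=O(\log N)$, the expected error fraction in Theorem 3 is at most $e^{-(1-o(1))Jd}$, which is the minimax rate. If $\liminf Jd/\log N>1$, then $\mathrm{Err}=0$ with probability tending to one, and the constant $1$ is optimal.*

By Lemma 2, $\lambda_+$ can be placed arbitrarily close to $\mu$. The extra hypothesis therefore holds on a nonempty open set of parameters, for every $\rho>1$, whenever $I(\mu)>J$. With $t=\sqrt{\alpha/\beta}$,

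$$
\frac{I(\mu)-J}{\beta}=2(t-1)-M\log\Big(1+\frac{t^2-1}{M}\Big). \tag{9}
$$

The right side vanishes at $t=1$, and its derivative is $2(t-1)(t-M+1)/(t^2+M-1)$. For $M=2$ it is positive for all $t>1$, so **for two modules the limit is attained for all $\alpha>\beta$ and all $\rho>1$**. For $M\ge3$ it is positive exactly when $t$ exceeds its unique root in $(M-1,\infty)$.

### B. The role of the non-modular eigenvalues

These results extend beyond the regime in which only modular eigenvalues are unstable. Let $b=0$, and suppose that $I(\lambda_+)d\le(1-\varepsilon)\log N$ for some $\varepsilon>0$. Then a non-modular eigenvalue is unstable with probability tending to one.

To prove this, choose $\mu<s'<s''<\lambda_+$ with $I(s'')d\le(1-\varepsilon/2)\log N$, and fix a set of $\lfloor N/d^2\rfloor$ nodes. The numbers of neighbours that these nodes have outside the set are independent. By the standard binomial large-deviation estimate, each lies in $(s'd,s''d)$ with probability $e^{-(I(s'')+o(1))d}$. With probability tending to one, some node $i$ has this property, and the first such node has no neighbour inside the set. Its coordinate vector $e_i$ satisfies

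$$
\|(K-s_i)e_i\|=\sqrt{k_i}/d\to0.
$$

Hence $K$ has an eigenvalue within $o(1)$ of $[s',s'']$. This eigenvalue is inside the band and separated from $\mu$. ∎

The observation has two consequences. First, for $d=o(\log N)$, non-modular modes are unstable throughout the range of (A2), and yet Theorems 1–3 hold. Second, let $d=\gamma\log N$ and exclude the boundary case $\gamma I(\lambda_+)=1$. If only modular eigenvalues are unstable with probability tending to one, then $\gamma I(\lambda_+)>1$, and (6) gives exact recovery whenever $\gamma J>1$. For $b=0$, the patterns therefore reach the information-theoretic threshold throughout the purely modular regime of [4], for every $M$.

## V. Discussion and conclusions

The modular patterns observed in [4] are a property of the nonlinear system, and they do not depend on the rest of the spectrum being stable. Under (A1) and (A2), almost every trajectory ends in a non-constant state that follows the modules. Each node, outside an exponentially small set, takes a value determined by how its links are distributed among the modules. This dependence is monotone, so the patterns reproduce the majority rule that gives the optimal error exponent. Any excess of inhibitor diffusion over activator diffusion is enough, for suitable kinetics.

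The results have several limits. They are asymptotic, concern the symmetric block model, and give no bound on the time of convergence. The condition $ca^2>1$ excludes some of the parameters simulated in [4]. Without it, the error bounds for weakly stable states remain valid, but our proofs of convergence and asymptotic stability do not apply. For $M\ge3$, each pattern in the family can be chosen to attract an open set of initial conditions, but we have not estimated how many random trials are needed to find them all. When $I(\lambda_+)<J$ we obtain only the exponent $I(\lambda_+)$, and we do not claim that it is sharp.

## Appendix

### A. The FitzHugh–Nagumo model on an arbitrary graph

We prove Lemma 1.

(1) Equations (2) allow each $u_i^3$ to be replaced by an affine function of $u$. The quotient of the polynomial ring by these equations is thus spanned by the $3^N$ monomials with all exponents at most two. Hence there are at most $3^N$ solutions.

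At a node where $|v_i|$ is largest, the diffusion term points towards zero, so $a\|v\|_\infty\le\|u\|_\infty+|b|$. Likewise $\|u\|_\infty^3\le\|u\|_\infty+\|v\|_\infty$. These inequalities give $R$.

(2) Put $y=v-Q(u-b)$. Then (1) becomes

$$
\dot u=-\nabla E-y,\qquad \dot y=-cQ^{-1}y-Q\dot u .
$$

The function $\mathcal L=E(u)+\frac12\langle y,Q^{-1}y\rangle$ is coercive, and

$$
\dot{\mathcal L}=-\|\nabla E\|^2+\|y\|^2-c\|Q^{-1}y\|^2\le-\|\nabla E\|^2-(ca^2-1)\|y\|^2 .
$$

By LaSalle's principle, every limit set is a connected set of steady states, and hence a single point.

The linearisation at a steady state has a real eigenvalue $\omega>0$ whenever the symmetric matrix

$$
\omega+DK-1+3\,\mathrm{diag}(u_i^2)+c(\omega+ca+\rho DK)^{-1}
$$

is singular. This matrix is the Hessian at $\omega=0$ and is positive definite for large $\omega$. A state that is not weakly stable therefore has such an eigenvalue. Any trajectory converging to it eventually lies in its local centre-stable manifold, which has positive codimension [22]. The corresponding initial conditions lie in countably many preimages of this manifold under the flow, so they form a null set. There are only finitely many such states.

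(3) A local minimiser of $E$ is strict, because critical points are isolated. It gives a strict local minimum of $\mathcal L$ at an isolated steady state, which is therefore asymptotically stable. ∎

### B. Estimates for the stochastic block model

We use the following theorem of Le, Levina and Vershynin [18, Theorem 2.1]. Consider a graph with independent edges of probabilities $p_{ij}$, and let $\Delta=N\max p_{ij}$. With probability at least $1-N^{-r}$, whenever the weights of the edges incident to any set of at most $10N/\Delta$ nodes are reduced, the resulting matrix satisfies

$$
\|A'-\mathbb EA\|\le Cr^{3/2}(\sqrt\Delta+\sqrt{\Delta'}),
$$

where $\Delta'$ is its largest degree.

Let $P=\mathbb EA+p\,\mathrm{Id}$, which is constant on each block. Define

$$
H=\{i:s_i>4m\},\qquad T=\{i:s_i\le6m\},\qquad Y_H=\sum_{i\in H}s_i^2 ,
$$

and let $A'$ be obtained by deleting all edges incident to $T^c$. For large $d$,

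$$
s_i^2\mathbf 1_{\{i\in H\}}\le16m^2e^{k_i-4md},\qquad \mathbb Ee^{k_i}\le e^{(e-1)(m+o(1))d}.
$$

Hence $\mathbb EY_H\le Ne^{-2md}$. Let $\mathcal G$ be the event that

$$
Y_H\le N/d^2,\qquad \|A'-P\|\le C\sqrt d . \tag{10}
$$

The first condition fails with probability at most $d^2e^{-2md}\le e^{-md}$. When it holds, $|T^c|\le CN/d^2\le 10N/\Delta$, so the quoted theorem applies. This proves the bound on $\mathbb P(\mathcal G^c)$. We now prove Lemma 3.

(1) Let $x'_{il}$ and $s_i'$ be the scaled counts for $A'$. Applying (10) to the indicators of the modules gives $\sum_{i,l}(x'_{il}-\bar x_{il})^2=o(N)$. Nodes outside $T$ contribute at most $Y_H$ to $\sum_i|x_i-x_i'|^2$. Nodes in $T$ contribute at most $6m\sum_{j\notin T}s_j\le CY_H$. Both contributions are $o(N)$.

(2) We have $(K\widetilde U)_i=\sum_lx_{il}(U_{\sigma(i)}-U_l)$. Replacing $x$ by $\bar x$ gives $(\bar KU)_{\sigma(i)}$, so part (1) settles the case $\varphi(\lambda)=\lambda$. Apply this case to $(a+\delta\bar K)^{-1}U$ and multiply by $Q$ to obtain the resolvent case. The case $\varphi=h$ is a linear combination of these and the identity.

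(3) Deleting edges decreases $K$ as a quadratic form. Also $Pw=0$, so

$$
\begin{aligned}
\langle w,Kw\rangle&\ge\sum_is_i'w_i^2-\frac{\langle w,(A'-P)w\rangle}{d}\\
&\ge m\|w\|^2-\|s'-m\|\,\|w\|_4^2-Cd^{-1/2}\|w\|^2 .
\end{aligned}
$$

Here $\|s'-m\|=o(\sqrt N)$ and $\|w\|^2\le\sqrt N\|w\|_4^2$. Convexity gives $h(K)\succeq h(m)+h'(m)(K-m)$ with $h'(m)>0$, and the claim follows. ∎

### C. The residual field at a single node

We prove Lemma 4 by comparing each steady state with one of finitely many uniquely solvable reference systems. Vectors now have two components at each node, and $\Pi$ denotes restriction to $T$, with zero entries elsewhere. On $\mathcal G$,

$$
\|\Pi(A-P)\Pi\|=\|\Pi(A'-P)\Pi\|\le C\sqrt d. \tag{11}
$$

**Step 1: reference systems.** For a steady state, let $Z=(U,V)\in[-R,R]^{2M}$ be its module averages, and let $w=(u-\widetilde U,v-\widetilde V)$. Since $Pw=0$, we have $\xi=(A-P)w/d$. Put

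$$
S=\{i:s_i<s_0\}\cup H.
$$

For $i\notin S$, the variables $(Z,x_i,\xi_i)$ lie in a fixed compact set on which the solution of (5) is smooth. Multiply this solution, minus $(U_j,V_j)$, by a smooth cutoff. This gives bounded, globally Lipschitz functions $F_j(Z,x,\xi)$ that vanish for $\sum_lx_l\ge5m$ and satisfy, in every steady state,

$$
w_i=F_{\sigma(i)}(Z,x_i,\xi_i)\qquad\text{for } i\notin S.
$$

Take a deterministic grid in $[-R,R]^{2M}$ with mesh at most $e^{-md}$ and at most $Ce^{2Mmd}$ points. For each grid point $Z'$, consider

$$
w'_i=F_{\sigma(i)}(Z',x_i,\xi_i')\quad\text{for all }i,\qquad \xi'=(A-P)w'/d. \tag{12}
$$

Every solution is supported on $T$. On vectors supported on $T$, the right side is a contraction with ratio $Cd^{-1/2}$, by (11). So (12) has exactly one solution on $\mathcal G$.

**Step 2: comparison with a steady state.** Let $Z'$ be a grid point nearest to $Z$. Then

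$$
\Pi(\xi-\xi')=\frac{\Pi(A-P)\Pi(w-w')}{d}+\zeta,\qquad \zeta=\frac{\Pi(A-P)(1-\Pi)w}{d} .
$$

The entries of $\zeta$ are bounded, and $\sum_i|\zeta_i|\le C\sum_{j\notin T}(s_j+1)\le CY_H$. Hence $\|\zeta\|^2\le CY_H$. Using the Lipschitz bound outside $S$ and boundedness on $S$, we obtain

$$
\begin{aligned}
\|w-w'\|^2&\le C|S|+CNe^{-2md}+C\|\Pi(\xi-\xi')\|^2,\\
\|\Pi(\xi-\xi')\|^2&\le Cd^{-1}\|w-w'\|^2+CY_H .
\end{aligned}
$$

For large $d$ these combine to

$$
\|w-w'\|^2+\|\Pi(\xi-\xi')\|^2\le CY,\qquad Y=|S|+Y_H+Ne^{-2md}. \tag{13}
$$

The quantity $Y$ does not depend on the steady state. The Chernoff bound for low degrees and Appendix B give

$$
\mathbb EY\le Ne^{-(I(s_0)-o(1))d}.
$$

On $\mathcal G$ we have $Y=o(N)$ by Lemma 3(1) and (10), and $\|w\|^2=o(N)$ by Theorem 1. There is therefore a deterministic sequence $\epsilon_N\to0$ such that $\|w'\|^2\le\epsilon_NN$ whenever $Z'$ is the grid point chosen for a steady state.

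**Step 3: removing one node.** Fix a grid point $Z'$ and a node $i$. We show that, for every fixed $\Lambda>0$ and large $N$, uniformly in $Z'$ and $i$,

$$
\mathbb P\big(\mathcal G,\ i\in T,\ \|w'\|^2\le\epsilon_NN,\ |\xi_i'|>\eta\big)\le e^{-\Lambda d}. \tag{14}
$$

Delete the edges at $i$, obtaining the matrix $A^{(i)}$ and counts $x^{(i)}$. Let $w^{(i)}$ solve (12) for this graph, with the same $P$, if the solution exists and is unique. Otherwise let $w^{(i)}=0$. This vector has bounded entries and is independent of the edges at $i$.

Suppose that $\mathcal G$ holds and $i\in T$. The degrees of the other nodes have changed by at most one, so every solution for $A^{(i)}$ is supported on $T$. Also $\|A-A^{(i)}\|=\sqrt{k_i}\le C\sqrt d$. The contraction argument therefore still applies, and $w^{(i)}$ is the unique solution.

Each of $x-x^{(i)}$ and $(A-A^{(i)})w^{(i)}/d$ is $O(1)$ at $i$, is $O(1/d)$ at its $O(d)$ neighbours, and vanishes elsewhere. Both have bounded norm. Subtracting the two systems and using (11) gives

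$$
\|w'-w^{(i)}\|\le C+Cd^{-1/2}\|w'-w^{(i)}\|,
$$

so $\|w'-w^{(i)}\|\le C$. Row $i$ of $A-P$ has norm at most $C\sqrt d$, and hence

$$
\xi_i'=\frac1d\sum_{j\ne i}(A_{ij}-P_{ij})\,w_j^{(i)}+O(d^{-1/2}).
$$

On the event in (14), it follows that $\|w^{(i)}\|^2\le2\epsilon_NN+C$, and that one of the two components of the sum over $j$ exceeds $\eta d/2$ in absolute value.

Condition on any $A^{(i)}$ for which this norm bound holds, and let $(f_j)$ be either component of $w^{(i)}$. For fixed $t>0$,

$$
\begin{aligned}
\log\mathbb E\,e^{\pm t\sum_{j\ne i}(A_{ij}-P_{ij})f_j}&\le\sum_{j\ne i}P_{ij}\big(e^{\pm tf_j}-1\mp tf_j\big)\\
&\le p\,t^2e^{Ct}\|f\|^2=o(d).
\end{aligned}
$$

The probability in (14) is thus at most $4e^{-t\eta d/2+o(d)}$. Since $t$ is arbitrary, (14) follows.

**Step 4: counting the exceptions.** On $\mathcal G$, let $B$ be the number of pairs $(Z',i)$ with $i\in T$, $\|w'\|^2\le\epsilon_NN$ and $|\xi_i'|>\eta$. Set $B=0$ otherwise. Taking $\Lambda=(2M+2)m$ in (14) and summing over the grid and the nodes gives $\mathbb EB\le Ne^{-md}$.

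In any steady state, a node outside $S$ with $|\xi_i|>2\eta$ has either $|\xi_i'|>\eta$ or $|\xi_i-\xi_i'|>\eta$. There are at most $B$ nodes of the first kind, and at most $CY/\eta^2$ of the second by (13). Lemma 4 therefore holds with

$$
X=|S|+B+CY/\eta^2. \qquad ∎
$$
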